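# A short proof of the virtual Atiyah conjecture for outer automorphism groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fisher and Ng proved that mapping class groups, and outer automorphism groups of right-angled Artin groups and of their pro-$p$ completions, virtually satisfy the Strong Atiyah Conjecture. They also embedded the corresponding group algebras in division rings. We give a short proof of these theorems. Using traces and derivations of truncated group algebras, we embed a finite-index subgroup directly in a product of principal congruence subgroups.

## 1. Introduction

Fix a prime $p$. Put $q=p$ if $p$ is odd, and $q=4$ if $p=2$. The principal congruence subgroup
$$C_N=1+qM_N(\mathbb Z_p)$$
is a torsion-free pro-$p$ group. For a finitely generated group or pro-$p$ group $H$, let $\mathcal T(H)$ be the kernel of the action of $\operatorname{Out}(H)$ on the finite group $H/H^q[H,H]$.

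The right-angled Artin group $G_\Gamma$ of a finite simplicial graph $\Gamma$ has a generator $s_v$ for each vertex and a relation $s_vs_w=s_ws_v$ for each edge. Surfaces $\Sigma$ are compact, connected and orientable, and may have boundary and finitely many marked points.

A torsion-free group $T$ satisfies the *Strong Atiyah Conjecture* over a field $F\subseteq\mathbb C$ if every finite matrix over $F[T]$ has integer von Neumann rank. For uncountable $T$, this is required of all finitely generated subgroups.

We prove the three main results of Fisher and Ng.

**Theorem 1** ([FN, Theorems 1.3, 1.5 and 1.6]).

(a) *Let $X$ be $\operatorname{Out}(G_\Gamma)$, $\operatorname{Out}(\pi_1\Sigma)$ or $\operatorname{Mod}(\Sigma)$. Then $X$ has a torsion-free subgroup $T$ of finite index that satisfies the Strong Atiyah Conjecture over $\mathbb C$, and such that $K[T]$ embeds in a division ring for every field $K$ of characteristic $0$ or $p$. For $X=\operatorname{Out}(H)$ one can take $T=\mathcal T(H)$. In particular, $X$ satisfies the Weak Atiyah Conjecture: von Neumann ranks over $\mathbb C[X]$ lie in $\frac1{[X:T]}\mathbb Z$.*

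(b) *Let $P$ be the pro-$p$ completion of $G_\Gamma$. Then $T=\mathcal T(P)$ is an open torsion-free pro-$p$ subgroup of $\operatorname{Out}(P)$ that satisfies the Strong Atiyah Conjecture over $\mathbb C$. The completed group algebra $K[[T]]$ embeds in a division ring for every field $K$ of characteristic $p$.*

### Previous work

To my knowledge, the proof in [FN] is the only earlier one. It approximates $T$ by torsion-free compact $p$-adic analytic groups, and then applies theorems of Farkas–Linnell [FL] and Jaikin-Zapirain [Ja]. The work lies in constructing the approximation, which takes two steps.

1. The Andreadakis–Johnson filtration of the pro-$p$ outer automorphism group is shown to be residual, with torsion-free factors. This uses Asada's criterion and his results on surface groups [As], the description of the lower central series of $G_\Gamma$ by Duchamp–Krob [DK], Wade's results on its Lie ring [Wa], pro-$p$ extensions of these, and a reduction to the centreless case.
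2. The discrete outer automorphism group is embedded in the pro-$p$ one. This uses the conjugacy $p$-separability theorems of Toinet [To] and Paris [Pa], and the theorems of Minasyan [Mi] and Grossman [Gr] on pointwise inner automorphisms.

### What is new

We replace both steps by a direct proof of the following statement.

**Theorem 2.** *Let $H$ be a right-angled Artin group, the pro-$p$ completion of one, or the fundamental group of a closed surface. Then $\mathcal T(H)$ embeds in a countable product $\prod_i C_{N_i}$. In the pro-$p$ case the embedding is continuous.*

The proof (§§2–4) uses none of the results listed in steps 1 and 2. It needs only linear algebra and textbook facts about pro-$p$ groups and hyperbolic surfaces. Lower central series, graded Lie rings of groups and the structure theory of $p$-adic analytic groups do not appear. We also bypass the pro-$p$ surface groups that [FN] treats on the way to Theorem 1.

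The passage to Theorem 1 (§5) is the standard limit argument, as in [FN]. It needs [FL] only for the groups $C_N$.

Several ingredients have older sources. The coefficient computation in Lemma 5 is a cyclic version of Magnus's argument [Ma, DK]. Lemma 6 is related to [Wa, Proposition 3.9], and the use of retractions in Proposition 7 is in the spirit of [Mi]. Studying $\operatorname{Out}$ through characters goes back to Bass–Lubotzky [BL]; see [KK, MW] for truncated traces on surface groups. The deformation in §4 is a form of Thurston's bending [JM].

## 2. The representations

Let $G$ be a group generated by $s_1,\dots,s_d$, let $P$ be its pro-$p$ completion, and let $H$ be either $G$ or $P$. Recall that $\operatorname{Aut}(P)$ and $\operatorname{Out}(P)$ are profinite [DDMS, Chapter 5].

Let $I$ be the augmentation ideal of $\mathbb Q_p[G]$. For $n\ge2$, define the finite-dimensional spaces
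$$R_n=\mathbb Q_p[G]/I^n,\qquad V_n=R_n/[R_n,R_n]\ \oplus\ \operatorname{Der}(R_n)/\operatorname{ad}(R_n).$$
Here $[R_n,R_n]$ is the linear span of the elements $ab-ba$, and $\operatorname{ad}(R_n)$ is the space of inner derivations. Let $\mu\colon G\to R_n^\times$ be the natural map.

**Lemma 3.** *$\operatorname{Out}(H)$ acts linearly on $V_n$, continuously if $H=P$. In a suitable basis, $\mathcal T(H)$ acts by matrices in $C_N$, where $N=\dim V_n$.*

*Proof.* Let $L\subset R_n$ be the unital $\mathbb Z_p$-subalgebra generated by the elements
$$y_i=(\mu(s_i)-1)/q.$$
It spans $R_n$, and every product of $n$ of the $y_i$ vanishes, so $L$ is a lattice. Thus $1+qL$ is a pro-$p$ group containing $\mu(G)$, and $\mu$ extends continuously to $P\to1+qL$. All values of $\mu$ have augmentation $1$.

For $\varphi\in\operatorname{Aut}(H)$, the map $\mu\circ\varphi$ therefore induces an algebra homomorphism $\mathbb Q_p[G]\to R_n$ that kills $I^n$. We denote the resulting endomorphism of $R_n$ again by $\varphi$. It is characterised by $\varphi(\mu(h))=\mu(\varphi(h))$ for all $h\in H$, using density if $H=P$. So $\operatorname{Aut}(H)$ acts on $R_n$, continuously if $H=P$, and it preserves $L$.

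Inner automorphisms act trivially on $V_n$. Indeed, if $c(a)=uau^{-1}$ and $D$ is a derivation, then
$$c(a)-a=[u,au^{-1}],\qquad c^{-1}Dc-D=\operatorname{ad}(u^{-1}D(u)).$$

Now suppose $[\varphi]\in\mathcal T(H)$. The group $(1+qL)/(1+q^2L)$ is abelian of exponent $q$, so $\mu(\varphi(s_i))\equiv\mu(s_i)$ modulo $q^2L$. That is, $\varphi(y_i)\equiv y_i$ modulo $qL$. Hence $\varphi$ acts trivially on the ring $L/qL$. It follows that it acts trivially modulo $q$ on the lattice
$$M=L\oplus\operatorname{End}(L)\ \subset\ R_n\oplus\operatorname{End}(R_n).$$

This property passes to an invariant subspace $W$, because $qM\cap W=q(M\cap W)$. It passes to quotients by taking the image of the lattice. So it holds for the subquotient $V_n$. ∎

Call $\varphi\in\operatorname{Aut}(H)$ *invisible* if it acts trivially on every $V_n$. By Lemma 3, Theorem 2 follows once we show that **every invisible automorphism is inner** for the groups in question.

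Since $R_2$ is commutative, an invisible automorphism acts trivially on $R_2$, and hence on $I/I^2=H_1(G;\mathbb Q_p)$.

## 3. Right-angled Artin groups, discrete and pro-$p$

Let $G=G_\Gamma$, and let $H$ be $G$ or $P$. Take a letter $x_v$ for each vertex. A *swap* interchanges consecutive letters $x_v,x_w$ of a word, where $v$ and $w$ are joined by an edge. A *monomial* is a word up to swaps. Let $R$ be the ring of formal series in these monomials over $\mathbb Q_p$, with the topology of coefficientwise convergence.

The mutually inverse substitutions $s_v\mapsto1+x_v$ and $x_v\mapsto s_v-1$ identify $R_n$ with $R$ modulo terms of degree at least $n$. Thus $R=\varprojlim R_n$, and we obtain a homomorphism
$$\mu\colon H\to R^\times,\qquad \mu(s_v)=1+x_v.$$
Its values have coefficients in $\mathbb Z_p$.

**Lemma 4.** *If $\varphi$ is invisible, there is $u\in R^\times$ with $\mu(\varphi(s_v))=u\mu(s_v)u^{-1}$ for all $v$.*

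*Proof.* Work first in $R_n$. Let $E$ be the Euler derivation, which multiplies terms of degree $k$ by $k$. By invisibility, $E-\varphi E\varphi^{-1}=\operatorname{ad}b$ for some $b$, which we may take to have constant term zero. Evaluating at $z=\varphi(x_v)$ gives
$$E(z)=z+bz-zb.$$
Solve $E(u)=bu$ degree by degree, by setting $u_0=1$ and $ku_k=\sum_{i=1}^k b_iu_{k-i}$. Then $E(u^{-1})=-u^{-1}b$, so
$$E(u^{-1}zu)=u^{-1}\bigl(-bz+E(z)+zb\bigr)u=u^{-1}zu.$$
Thus $u^{-1}zu$ is homogeneous of degree $1$. It equals $x_v$, because $\varphi$ acts trivially on $R_2$.

So the elements $u\in R_n$ with $u_0=1$ and $\varphi(x_v)u=ux_v$ for all $v$ form a nonempty finite-dimensional affine space $U_n$. The images of $U_m$ in $U_n$ stabilise as $m\to\infty$, by dimension. Hence $\varprojlim U_n$ is nonempty, and any of its elements will do. ∎

**Lemma 5.** *Let $s$ be $1$ or a generator $s_v$, and let $h\in H$. If $\mu(h)$ is conjugate to $\mu(s)$ in $R^\times$, then $h$ is conjugate to $s$ in $H$. In particular, $\mu$ is injective.*

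*Proof.* A *cyclic class* $C$ is an equivalence class of words under swaps and cyclic rotations. Let $\tau_C(a)$ be the sum of the coefficients in $a\in R$ of the finitely many monomials in $C$. Then $\tau_C(ab)=\tau_C(ba)$, so
$$\tau_C(\mu(h))=\tau_C(\mu(s))\quad\text{for every }C.\tag{1}$$

*The case $H=G$.* Replace $h$ by a conjugate $s_{v_1}^{e_1}\cdots s_{v_k}^{e_k}$, with all $e_i\neq0$ and $k$ as small as possible. Let $C$ be the class of $x_{v_1}\cdots x_{v_k}$. No word in $C$ has two equal consecutive letters. Otherwise we could apply the same swaps and rotations to the factors of $h$ and then merge two factors, contradicting minimality.

The terms of degree $k$ in $\mu(h)=\prod_i(1+x_{v_i})^{e_i}$ come from the words $x_{v_1}^{m_1}\cdots x_{v_k}^{m_k}$ with $\sum m_i=k$. Such a word can lie in $C$ only if every $m_i$ is at most $1$, and hence equal to $1$. Therefore
$$\tau_C(\mu(h))=e_1\cdots e_k\ne0.$$
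By (1), $k\le1$. Applying (1) to the one-letter classes now gives $h=s$.

*The case $H=P$.* Let $Q$ be a finite continuous quotient of $P$, and denote images in $Q$ by bars. The augmentation ideal of $\mathbb F_p[Q]$ is nilpotent. So $x_v\mapsto\bar s_v-1$ defines a continuous ring homomorphism $\pi$ from the series with coefficients in $\mathbb Z_p$ to $\mathbb F_p[Q]$, and $\pi\mu$ is the quotient map.

Let $\chi\colon\mathbb F_p[Q]\to\mathbb F_p$ sum the coefficients over the conjugacy class of $\bar s$. Since $\chi(ab)=\chi(ba)$, the function $\chi\pi$ is constant on each cyclic class. It also vanishes in high degree. So $\chi\pi(a)$ depends only on the numbers $\tau_C(a)$, and (1) gives $\chi(\bar h)=\chi(\bar s)=1$. Thus $h$ and $s$ are conjugate in every such $Q$. By compactness they are conjugate in $P$. ∎

For a set $S$ of vertices, let $R_S\subseteq R$ be the subring of series involving only the letters $x_v$ with $v\in S$. Let $\operatorname{st}(v)$ consist of $v$ and its neighbours.

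**Lemma 6.** *If $a\in R$ commutes with $x_v$, then $a\in R_{\operatorname{st}(v)}$.*

*Proof.* We may assume $a$ is homogeneous. Suppose it involves $x_w$, where $w\notin\operatorname{st}(v)$. For a monomial $m$ containing $x_w$, let $\nu(m)$ count the letters $x_v$ before the first $x_w$. Swaps do not change this number. Among the monomials of $a$ containing $x_w$, choose $m$ with $\nu(m)$ maximal.

Left multiplication by $x_v$ is injective on monomials, because deleting the first $x_v$ respects equivalence under swaps. So $x_vm$ occurs in $x_va=ax_v$. Thus $x_vm=m'x_v$ for some monomial $m'$ of $a$. Then $\nu(m')=\nu(m)+1$, a contradiction. ∎

**Proposition 7.** *Every invisible automorphism $\varphi$ of $H$ is inner.*

*Proof.* Identify $H$ with $\mu(H)$, and take $u$ from Lemma 4. By Lemma 5, $\varphi(s_v)=h_vs_vh_v^{-1}$ for some $h_v\in H$. Then $h_v^{-1}u$ commutes with $x_v$. By Lemma 6,
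$$u\in HR_{\operatorname{st}(v)}\quad\text{for every }v,$$
where $HR_S$ denotes the set $\{ha:h\in H,\ a\in R_S\}$.

We claim that $HR_S\cap HR_{S'}\subseteq HR_{S\cap S'}$. Let $r\colon R\to R_S$ be the continuous ring retraction that sets the letters outside $S$ to zero. It sends each $s_v$ to $s_v$ or $1$, so $r(H)\subseteq H$. (If $H=P$, we use that $H$ is compact, hence closed in $R$.) Suppose $ha=h'a'$ with $h,h'\in H$, $a\in R_S$ and $a'\in R_{S'}$. Then
$$a=r(a)=r(h^{-1}h')\,r(a')\in HR_{S\cap S'},$$
which proves the claim.

It follows that $u=hz$ with $h\in H$ and $z\in R_Z$, where $Z=\bigcap_v\operatorname{st}(v)$. The subring $R_Z$ is central, so $\varphi$ is conjugation by $h$. ∎

## 4. Closed surfaces

The fundamental groups of the sphere and the torus are right-angled Artin groups. So the next proposition completes the proof of Theorem 2.

**Proposition 8.** *Let $G=\pi_1\Sigma$, where $\Sigma$ is closed of genus $g\ge2$. Every invisible automorphism $\varphi$ of $G$ is inner.*

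*Proof.* We join the trivial representation to a Fuchsian one by a rational curve, and show that $\varphi$ preserves traces along it.

*The curve.* Realise $\Sigma$ as the double of a hyperbolic sphere with $g+1$ holes and geodesic boundary. The fundamental group of one half is free on boundary loops $c_1,\dots,c_g$, and the remaining boundary loop is $c_0=c_1\cdots c_g$. Let $\sigma_i$ be the reflection of $\mathbb H^2$ in the axis of $c_i$, and put $d_i=\sigma_0\sigma_i$. The group of the mirror half is generated by the elements $\sigma_0c_i\sigma_0=d_ic_id_i^{-1}$. Van Kampen's theorem gives
$$G=\Bigl\langle c_1,\dots,c_g,d_1,\dots,d_g\ \Bigm|\ \prod_{i=1}^g d_ic_id_i^{-1}=\prod_{i=1}^g c_i\Bigr\rangle\ \le\ \operatorname{Isom}(\mathbb H^2)=\mathrm{PGL}_2(\mathbb R).$$

Lift $c_1,\dots,c_g$ to $B_1,\dots,B_g\in\mathrm{SL}_2(\mathbb R)$, and put $B_0=B_1\cdots B_g$. Diagonalising $B_i$ shows that its traceless part $B_i-\frac12\operatorname{tr}(B_i)\mathbf 1$ represents $\sigma_i$. Define
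$$\begin{aligned}
B_i(t)&=(1-t)\mathbf 1+tB_i &&(1\le i\le g),\\
B_0(t)&=B_1(t)\cdots B_g(t),\\
J_i(t)&=B_i(t)-\tfrac t2\operatorname{tr}(B_i)\mathbf 1 &&(0\le i\le g).
\end{aligned}$$
These matrices equal $\mathbf 1$ at $t=0$ and are invertible at $t=1$. So they lie in $\mathrm{GL}_2(\mathcal O)$, where $\mathcal O\subset\mathbb R(t)$ is the ring of rational functions with no pole at $0$ or $1$.

Since $J_i(t)$ commutes with $B_i(t)$ for $0\le i\le g$, the assignment
$$\theta(c_i)=B_i(t),\qquad\theta(d_i)=J_0(t)^{-1}J_i(t)$$
respects the defining relation. It gives a homomorphism $\theta\colon G\to\mathrm{GL}_2(\mathcal O)$ that is trivial at $t=0$. Its value $\theta_1$ at $t=1$ lifts the inclusion $G\le\mathrm{PGL}_2(\mathbb R)$.

*Traces.* Let $\gamma\in G$, and let $I_{\mathbb Q}$ be the augmentation ideal of $\mathbb Q[G]$. For every $n$,
$$\varphi(\gamma)-\gamma\in I_{\mathbb Q}^n+[\mathbb Q[G],\mathbb Q[G]].$$
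Indeed, invisibility gives this after extending scalars to $\mathbb Q_p$, and extending scalars does not affect membership in a subspace.

The linear extension of $\theta$ maps $I_{\mathbb Q}$ into $tM_2(\mathcal O)$, and the trace kills commutators. So the rational function $\operatorname{tr}\theta(\varphi(\gamma))-\operatorname{tr}\theta(\gamma)$ vanishes to every order at $0$, and is therefore zero. In particular, $\theta_1\varphi$ and $\theta_1$ have the same character.

*Conclusion.* Both representations are irreducible, since $G$ fixes no point of $\partial\mathbb H^2$. They are therefore conjugate by some $Y\in\mathrm{GL}_2(\mathbb R)$. As an isometry of $\mathbb H^2$, the element $Y$ normalises $G$ and induces $\varphi$. So it descends to an isometry $f$ of $\Sigma$.

The map $f$ acts trivially on $H_1(\Sigma;\mathbb Q_p)$. Hence it preserves the intersection form, and so the orientation, and its Lefschetz number is $2-2g<0$. But every fixed point of a nontrivial orientation-preserving isometry is the centre of a rotation, and has index $+1$. Thus $f$ is the identity. So $Y$ acts as an element of $G$, and $\varphi$ is inner. ∎

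## 5. Proof of Theorem 1

We use three published results, all of which are also quoted in [FN].

- **Farkas–Linnell** [FL, Theorems 1.1 and 6.1]. The group $C_N$, and hence each of its subgroups, satisfies the Strong Atiyah Conjecture over $\overline{\mathbb Q}$. If $K$ has characteristic $p$, then $K[[C_N]]$ is a Noetherian domain, and so has a division ring of fractions.
- **Jaikin-Zapirain** [Ja]. For sofic groups, in particular residually finite ones, the Strong Atiyah Conjecture over $\overline{\mathbb Q}$ implies it over $\mathbb C$. Moreover, let $\Delta$ be finitely generated, with a descending chain of normal subgroups $\Delta_n$ that has trivial intersection and sofic quotients. Then the von Neumann rank of a matrix over $\mathbb C[\Delta]$ is the limit of the ranks of its images over $\mathbb C[\Delta/\Delta_n]$.
- **Linnell** [Li]. If a countable torsion-free group $T$ satisfies the Strong Atiyah Conjecture over $\mathbb C$, then $\mathbb C[T]$ embeds in a division ring.

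*Choice of $T$.* Each $\operatorname{Mod}(\Sigma)$ is finite or embeds in $\operatorname{Out}(H)$ for a discrete group $H$ as in Theorem 2. To see this, regard marked points as punctures.

- If $\Sigma$ has no boundary, then either $\operatorname{Mod}(\Sigma)$ embeds in $\operatorname{Out}(\pi_1\Sigma)$ [FM, Theorems 8.1 and 8.8], or $\Sigma$ is a sphere with at most two punctures and $\operatorname{Mod}(\Sigma)$ is finite.
- If $\Sigma$ is an annulus, then $\operatorname{Mod}(\Sigma)=\mathbb Z\le\operatorname{Out}(\mathbb Z^2)$.
- Otherwise, glue a one-holed torus to each boundary component. This embeds $\operatorname{Mod}(\Sigma)$ in the mapping class group of a surface without boundary [FM, Theorem 3.18].

Here the boundary is fixed pointwise. Under the other usual convention, boundary components behave as punctures and the first case applies.

Take $T=1$ in the finite case, $T=X\cap\mathcal T(H)$ in the remaining cases of (a), and $T=\mathcal T(P)$ in (b). Then $T$ has finite index, and is open in (b). By Theorem 2 it embeds in $\prod_iC_{N_i}$. So it is torsion-free, and in (b) it is pro-$p$. The block sum of the first $n$ coordinates is a homomorphism
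$$\rho_n\colon T\to C_{N(n)},\qquad N(n)=N_1+\dots+N_n.$$
The kernels of the $\rho_n$ descend and have trivial intersection.

*The Atiyah Conjecture.* Let $\Delta\le T$ be finitely generated. Each $\rho_n(\Delta)$ is residually finite, and satisfies the Strong Atiyah Conjecture over $\mathbb C$ by [FL] and [Ja]. By [Ja], every rank over $\mathbb C[\Delta]$ is a limit of integers, and hence an integer. Restriction from $X$ to $T$ multiplies ranks by $[X:T]$, which gives the last assertion of (a).

*Characteristic $0$.* In (a), [Li] embeds $\mathbb C[T]$ in a division ring $D$. Any field $K$ of characteristic $0$ embeds in some ultrapower $\mathbb C^{\mathcal U}$, since these ultrapowers are algebraically closed and can be arbitrarily large. Then $K[T]\subseteq(\mathbb C[T])^{\mathcal U}\subseteq D^{\mathcal U}$, and $D^{\mathcal U}$ is a division ring.

*Characteristic $p$.* Let $\Lambda$ be $K[T]$ in (a) and $K[[T]]$ in (b). By [FL], $\rho_n$ induces a homomorphism $\Lambda\to K[[C_{N(n)}]]\subseteq D_n$, where $D_n$ is a division ring. We claim that each nonzero $a\in\Lambda$ has nonzero image for all large $n$.

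In (a), this holds because $\rho_n$ is eventually injective on the support of $a$. In (b), $a$ is nonzero in $K[T/U]$ for some open normal subgroup $U$. The open subgroups $U_{n,k}=\ker(\rho_n\bmod p^k)$ decrease in $n$ and $k$, and have trivial intersection. By compactness, $U_{n,k}\le U$ for all large $n$ and $k$. So $a$ is nonzero in $K[T/U_{n,k}]$, which embeds in the group algebra of $C_{N(n)}$ modulo $p^k$. This proves the claim.

Hence $\Lambda$ embeds in any non-principal ultraproduct of the $D_n$, which is a division ring. ∎

**Remark.** The Torelli subgroup of $\operatorname{Out}(H)$ is represented by automorphisms that act trivially on every $I^k/I^{k+1}$. It therefore acts on each $V_n$ by unitriangular matrices in a suitable basis. For $H$ as in Theorem 2, Propositions 7 and 8 show that it is residually torsion-free nilpotent. This recovers [FN, Theorem 1.7] and the discrete theorem of Toinet [To] and Wade [Wa].

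## References

[As] M. Asada, Two properties of the filtration of the outer automorphism groups of certain groups, *Math. Z.* 218 (1995), 123–133.

[BL] H. Bass and A. Lubotzky, Automorphisms of groups and of schemes of finite type, *Israel J. Math.* 44 (1983), 1–22.

[DDMS] J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal, *Analytic pro-$p$ groups*, 2nd ed., Cambridge University Press, 1999.

[DK] G. Duchamp and D. Krob, The lower central series of the free partially commutative group, *Semigroup Forum* 45 (1992), 385–394.

[FL] D. R. Farkas and P. A. Linnell, Congruence subgroups and the Atiyah conjecture, *Contemp. Math.* 420 (2006), 89–102; arXiv:math/0511747.

[FM] B. Farb and D. Margalit, *A primer on mapping class groups*, Princeton University Press, 2012.

[FN] S. P. Fisher and A. Ng, Outer automorphism groups and the Atiyah Conjecture, arXiv:2606.19606 (2026).

[Gr] E. K. Grossman, On the residual finiteness of certain mapping class groups, *J. London Math. Soc.* (2) 9 (1974/75), 160–164.

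[Ja] A. Jaikin-Zapirain, The base change in the Atiyah and the Lück approximation conjectures, *Geom. Funct. Anal.* 29 (2019), 464–538.

[JM] D. Johnson and J. J. Millson, Deformation spaces associated to compact hyperbolic manifolds, in *Discrete groups in geometry and analysis*, Progr. Math. 67, Birkhäuser, 1987, 48–106.

[KK] N. Kawazumi and Y. Kuno, Groupoid-theoretical methods in the mapping class groups of surfaces, arXiv:1109.6479.

[Li] P. A. Linnell, Division rings and group von Neumann algebras, *Forum Math.* 5 (1993), 561–576.

[Ma] W. Magnus, Beziehungen zwischen Gruppen und Idealen in einem speziellen Ring, *Math. Ann.* 111 (1935), 259–280.

[Mi] A. Minasyan, Hereditary conjugacy separability of right-angled Artin groups and its applications, *Groups Geom. Dyn.* 6 (2012), 335–388.

[MW] J. Marché and M. Wolff, The parallelogram identity on groups and deformations of the trivial character in $\mathrm{SL}_2(\mathbb C)$, arXiv:1805.06293.

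[Pa] L. Paris, Residual $p$ properties of mapping class groups and surface groups, *Trans. Amer. Math. Soc.* 361 (2009), 2487–2507.

[To] E. Toinet, Conjugacy $p$-separability of right-angled Artin groups and applications, *Groups Geom. Dyn.* 7 (2013), 751–790.

[Wa] R. D. Wade, Johnson homomorphisms and actions of higher-rank lattices on right-angled Artin groups, *J. Lond. Math. Soc.* (2) 88 (2013), 860–882.
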